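\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\mf}{\mathfrak}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cu}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\acts}{\curvearrowright}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{K\"ahler groups acting on finite rank median spaces}
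\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the isometric actions of K\"ahler groups on complete median spaces of finite rank. After passing to a finite index subgroup, and up to a normal subgroup with bounded orbits, every such action factors through a subdirect product of surface groups and a free abelian group. This extends both the factorisation theorem for real trees and the theorem of Delzant and Py on locally finite {\rm CAT}(0) cube complexes.

We deduce a classification of the K\"ahler groups that act properly on finite rank median spaces, and a finiteness theorem for homomorphisms from K\"ahler groups to coarse median groups. The proof rests on the fact that the cup square of the Haagerup class is carried by pairs of transverse walls.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

A \emph{K\"ahler group} is the fundamental group of a compact, connected K\"ahler manifold. These groups rarely act on trees. If $\pi_1M$ acts minimally on a real tree that is neither a point nor a line, then $M$ fibres holomorphically over a hyperbolic $2$-orbifold, and the action factors through the fundamental group of the base. This goes back to Gromov and Schoen \cite{GS}; see \cite{KS,Sun,Del08} for the general statement.

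Real trees are the geodesic median spaces of rank one, and one would like a similar description in every finite rank. The class of spaces then includes finite dimensional {\rm CAT}(0) cube complexes and products of real trees. It also includes the asymptotic cones of mapping class groups and of all other hierarchically hyperbolic groups \cite{Bow13,BHS,Zei}. Actions on these cones arise whenever a group has infinitely many conjugacy classes of homomorphisms to such a target.

Previous work beyond rank one concerns cube complexes. Following results of Delzant and Gromov \cite{DG} and of Py \cite{Py}, Delzant and Py \cite{DP} proved a factorisation theorem for actions on finite dimensional {\rm CAT}(0) cube complexes. They assume that the complex is locally finite and that no point at infinity is fixed, and they raise the problem of removing these two hypotheses. Relatively geometric actions on cube complexes were studied in \cite{BGZ}.

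The known methods meet two obstacles in a general median space. The proof for trees uses a Bochner formula for harmonic maps into the tree and, as pointed out in \cite{DP}, no such formula is available for cube complexes. The proof in \cite{DP} works instead on the cover of $M$ associated to a hyperplane stabiliser. In a non-discrete median space, all wall stabilisers may be trivial.

In this paper we solve the problem for all complete median spaces of finite rank, with no assumption on the action. Rather than considering one wall at a time, we use a single holomorphic $1$-form $\alpha$ with values in the Hilbert space of square-integrable functions on halfspaces. The form $\alpha\wedge\alpha$ then takes values in functions of \emph{pairs} of halfspaces. An explicit primitive shows that it vanishes on pairs that are not transverse. In the main case, this forces $\alpha$ to define a foliation of codimension one, and the geometry of the median space then shows that the leaves are compact.

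Holomorphic forms with Hilbert coefficients, and the foliations they define, were introduced in this subject by Mok \cite{Mok} and by Korevaar and Schoen \cite{KS}. Obtaining a fibration from the vanishing of a cup product is the method of Castelnuovo and de Franchis, whose $L^2$ version is due to Gromov \cite{Gro}; see also \cite{NR}. Nested halfspaces were used to construct cohomology classes of degree two in \cite{CFI}. The facts that we need about median spaces are due to Fioravanti \cite{Fio18,Fio19,Fio20}, and they are stated in Section~\ref{prelims}.

\medskip
\noindent
1.1. {\bf Factorisation of actions.}
A \emph{fibration} of a compact K\"ahler manifold $M$ is a surjective holomorphic map $M\to B$ with connected fibres, where $B$ is a compact Riemann surface. The multiplicities of the fibres make $B$ into an orbifold, and we call the fibration \emph{hyperbolic} if this orbifold is. The \emph{kernel} of the fibration is the kernel of the induced epimorphism $\pi_1M\to\pi_1^{\rm orb}B$.

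Our first result treats the actions from which all others are built. The terminology is explained in Section~\ref{median}. For a cube complex, Roller minimality means that the action is essential and fixes no point of the visual boundary.

\begin{thmintro}\label{A}
Let $M$ be a compact K\"ahler manifold and let $X$ be an irreducible, complete median space of finite rank. Suppose that $\G=\pi_1M$ has a Roller minimal, Roller nonelementary action on $X$. Then $M$ has a hyperbolic fibration whose kernel fixes a point of $X$.
\end{thmintro}

The fixed set of the kernel is a closed, $\G$-invariant median subalgebra, and the action on it factors through a cocompact Fuchsian group. Note that no finite cover of $M$ is needed.

By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least two. The following is our main result.

\begin{thmintro}\label{B}
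Let a K\"ahler group $\G$ act isometrically on a complete median space $X$ of finite rank. There exist a finite index subgroup $\G_0\leq\G$, integers $k,m\geq 0$, surface groups $P_1,\dots,P_k$ and a homomorphism
\[\phi\colon\G_0\longrightarrow P_1\times\dots\times P_k\times\Z^m\]
that surjects onto each factor and whose kernel has a finite orbit in $X$.

If $X$ is connected, there is a nonempty, closed, $\G_0$-invariant median subalgebra of $X$ on which the action factors through $\phi(\G_0)$.
\end{thmintro}

\begin{rmk*}
\begin{enumerate}
\item For finite dimensional cube complexes, Theorem~\ref{B} removes both hypotheses of \cite{DP}.
\item The theorem is false in infinite rank. Uniform lattices in $SU(n,1)$ act properly on median spaces \cite{CDH}. Torsion-free, uniform, irreducible lattices in $PSL_2\R\times PSL_2\R$ are K\"ahler and even act properly and coboundedly on a median space \cite{CD}, although they do not virtually map onto $\Z$. We do not address infinite rank here.
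\end{enumerate}
\end{rmk*}

\medskip
\noindent
1.2. {\bf Fixed points and proper actions.}
Theorem~\ref{B} determines which K\"ahler groups act nontrivially on finite rank median spaces.

\begin{corintro}\label{C}
A K\"ahler group acts with unbounded orbits on some complete median space of finite rank if and only if it virtually maps onto $\Z$.
\end{corintro}

It also shows that, for K\"ahler groups, proper actions can always be made cubical. Properness is understood in the metric sense.

\begin{corintro}\label{D}
For a K\"ahler group $\G$, the following are equivalent:
\begin{enumerate}
\item $\G$ acts properly on a complete median space of finite rank;
\item a finite index subgroup of $\G$ maps with finite kernel into a direct product of finitely many surface groups and copies of $\Z$;
\item $\G$ acts properly on a finite dimensional {\rm CAT}(0) cube complex.
\end{enumerate}
If $\G$ acts properly and coboundedly on a complete, connected median space of finite rank, then $\G$ is virtually a direct product of surface groups and a free abelian group of even rank.
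\end{corintro}

The last assertion was proved for locally finite cube complexes in \cite{DP}.

\medskip
\noindent
1.3. {\bf Finiteness of homomorphisms.}
A finitely generated group is \emph{equivariantly coarse median} if it has a coarse median, in the sense of \cite{Bow13}, that commutes with left translations up to a uniformly bounded error. Hierarchically hyperbolic groups and cocompactly cubulated groups are equivariantly coarse median of finite rank.

\begin{corintro}\label{E}
Let $\G$ be a K\"ahler group that does not virtually map onto $\Z$, and let $H$ be an equivariantly coarse median group of finite rank. There are only finitely many conjugacy classes of homomorphisms $\G\to H$.
\end{corintro}

In particular, a hierarchically hyperbolic K\"ahler group with infinite outer automorphism group virtually maps onto $\Z$. For irreducible lattices in products, the analogue of Corollary~\ref{E} is Corollary~E in \cite{Fio19}. Finiteness results for homomorphisms from K\"ahler groups to mapping class groups were obtained with real trees in \cite{Del14}.

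\section{Preliminaries.}\label{prelims}

\subsection{Median spaces.}\label{median}

The material in this subsection can be found in \cite{CDH,Fio18,Fio19,Fio20}. Statement numbers refer to the arXiv versions. All actions are by isometries.

In a metric space $X$, let $I(x,y)$ be the set of points $z$ with $d(x,z)+d(z,y)=d(x,y)$. The space is \emph{median} if $I(x,y)\cap I(y,z)\cap I(z,x)$ is always a single point $m(x,y,z)$. A subset is a \emph{median subalgebra} if it is closed under $m$. It is \emph{convex} if it contains $I(x,y)$ whenever it contains $x$ and $y$.

A \emph{halfspace} is a nonempty convex set $\mf h$ whose complement $\mf h^*$ is nonempty and convex. It \emph{cuts} a set $A$ if both $\mf h$ and $\mf h^*$ meet $A$. Halfspaces $\mf h,\mf k$ are \emph{transverse} if $\mf h$ cuts both $\mf k$ and $\mf k^*$. The \emph{rank} of $X$ is the supremum of the sizes of families of pairwise transverse halfspaces. Equivalently, it is the supremum of the $k$ for which $X$ has a median subalgebra isomorphic to the cube $\{0,1\}^k$.

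From now on, $X$ is complete and of finite rank $r$. We write $\HH$ for the set of halfspaces, $\s_x$ for the set of those containing the point $x$, and
\[\HH(A|B)=\{\mf h\in\HH\mid A\cu\mf h^*,\ B\cu\mf h\}.\]
The set $\HH$ carries a measure $\nu$, invariant under isometries and under $\mf h\mapsto\mf h^*$. We normalise it so that $\nu(\HH(A|B))=d(A,B)$ for nonempty convex sets $A,B$. Almost every halfspace is \emph{thick}, meaning that $\mf h$ and $\mf h^*$ have nonempty interior.

A group with bounded orbits in $X$ has a finite orbit \cite[Corollary~2.17]{Fio18}. If $X$ is connected, it has a bi-Lipschitz equivalent {\rm CAT}(0) metric preserved by all isometries \cite{Bow16}, so such a group fixes a point.

We call $X$ \emph{irreducible} if it is not a nontrivial $\ell^1$ product of median spaces. If $X$ is reducible, it is a finite product of spaces of lower rank, and a finite index subgroup of its isometry group acts factorwise \cite[Proposition~2.11]{Fio19}.

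An \emph{ultrafilter} is a set of pairwise intersecting halfspaces that contains $\mf h$ or $\mf h^*$ for each $\mf h\in\HH$. Ultrafilters are measurable. Modulo null sets, they form the \emph{Roller compactification} $\overline X$, a compact median algebra in which $X$ is convex. Each $\xi\in\overline X$ is represented by a canonical ultrafilter $\s_\xi$. The formula $\frac12\nu(\s_\xi\triangle\s_\eta)$ extends the metric of $X$, with infinite values allowed. The classes of points at finite distance are the \emph{components} of $\overline X$; they are complete median spaces of rank at most $r$.

\begin{defn}
An action $\G\acts X$ is \emph{Roller elementary} if it has a finite orbit in $\overline X$. It is \emph{Roller minimal} if $X$ is not a point and $\overline X$ has no nonempty, proper, closed, convex, $\G$-invariant subset.
\end{defn}

The next result is Proposition~C in \cite{Fio18}. For the formula, see the discussion after Proposition~2.9 and the proof of Proposition~3.2 in \cite{Fio19}.

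\begin{prop}\label{core}
Let $\G\acts X$ be Roller nonelementary. Some component of $\overline X$ contains a closed, convex, $\G$-invariant subset $C$ such that $\G\acts C$ is Roller minimal. The set $\s_C=\bigcap_{\zeta\in C}\s_\zeta$ is measurable, and the gate-projection $\pi_C\colon X\to C$ is equivariant and satisfies
\[d(x,y)=d(\pi_Cx,\pi_Cy)+\nu\big(\s_C\cap(\s_x\triangle\s_y)\big).\]
\end{prop}

The following combines Theorem~E in \cite{Fio18} with the canonical embedding $\overline Y\hookrightarrow\overline X$ of \cite[Lemma~2.6]{Fio19}.

\begin{prop}\label{Tits}
Let $\G\acts X$ be Roller nonelementary, and let $N\lhd\G$ have a nonempty fixed set $Y\cu X$. Then $\G/N\acts Y$ is Roller nonelementary, and $\G/N$ contains a non-abelian free group.
\end{prop}

An action is \emph{without wall inversions} if no element maps a halfspace to its complement. The space $X$ is an invariant median subalgebra of its \emph{barycentric subdivision} $X'$, where this condition always holds. If $X$ is irreducible and $\G\acts X$ is Roller minimal and Roller nonelementary, the same is true for $X'$; see Lemma~2.15 and the proof of Lemma~4.2 in \cite{Fio19}.

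The next statement follows from Propositions~2.10 and~2.12 in \cite{Fio19}, which extend results of Caprace and Sageev \cite{CS}.

\begin{prop}\label{skewer}
Let $X$ be irreducible and let $\G\acts X$ be Roller minimal and without wall inversions. There exist disjoint halfspaces $\mf a,\mf b$ and an element $g\in\G$ such that no halfspace cuts both $\mf a$ and $\mf b$, and such that $g\mf b^*\subsetneq\mf a$ and $d(g\mf b^*,\mf a^*)>0$.
\end{prop}

\subsection{The representation on halfspaces.}

An action $\G\acts X$ induces an orthogonal representation $\rho$ on the real Hilbert space $L^2(\HH,\nu)$. Given $o\in X$, the \emph{Haagerup cocycle} is
\[b(g)=\one_{\s_{go}}-\one_{\s_o}\in L^2(\HH,\nu).\]
Its class in reduced cohomology is the \emph{Haagerup class}. We will use two results of Fioravanti, namely Theorem~A and Lemma~4.2 in \cite{Fio19}.

\begin{thm}\label{Haagerup}
If $\G\acts X$ is Roller nonelementary, then $b$ is not a pointwise limit of coboundaries.
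\end{thm}

\begin{prop}\label{open}
Let $X$ be irreducible and let $\G\acts X$ be Roller minimal and Roller nonelementary. For each nonzero $f\in L^2(\HH,\nu)$, there is a point $z\in X$ with the following property. If $(g_i)$ is a sequence in $\G$ such that $\rho(g_ig)f\to\rho(g)f$ for every $g\in\G$, then $g_iz=z$ for all large $i$.
\end{prop}

\subsection{Groups fixing a boundary point.}

We collect in one statement what we need about unidirectional boundary sets and their transfer characters. The definitions are in \cite[Section~2.1]{Fio19}. Parts~1 to~3 follow from these definitions and Proposition~3.4 of that paper. Parts~4 and~5 are its Lemmas~A.7(1) and~A.5(2).

\begin{prop}\label{UBS}
Let $\G\acts X$ fix a point $\xi\in\overline X\setminus X$, and let $o\in X$. There exist a finite index subgroup $\G_1\leq\G$ and homomorphisms $\chi_1,\dots,\chi_l\colon\G_1\to\R$ with the following property. For every finite set $T\cu\G_1$, there are a point $x\in X$ and measurable sets $\Om_1,\dots,\Om_l\cu\s_\xi\setminus\s_o$ such that:
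\begin{enumerate}
\item $\s_\xi\setminus\s_x=\Om_1\sqcup\dots\sqcup\Om_l$, up to a null set;
\item for each $g\in\G_1$, the halfspaces in $\Om_i\triangle g\Om_i$ lie at bounded distance from $o$, and $\chi_i(g)=\nu(\Om_i\setminus g\Om_i)-\nu(g\Om_i\setminus\Om_i)$;
\item for $s\in T$, we have $s\Om_i\cu\Om_i$ if $\chi_i(s)\geq 0$, and $s\Om_i\supseteq\Om_i$ if $\chi_i(s)\leq 0$;
\item for each $D$ there is $D'$ such that $\mf h\cu\mf k$ whenever $\mf h,\mf k\in\Om_i$ satisfy $d(o,\mf h)>D'$ and $d(o,\mf k)\leq D$;
\item setting $a_i(\mf h)=\nu(\{\mf k\in\Om_i\mid\mf h\cu\mf k\})$, we have $\nu(\{\mf h\in\Om_i\mid a_i(\mf h)\leq c\})\leq rc$ for all $c\geq 0$.
\end{enumerate}
\end{prop}

\subsection{K\"ahler manifolds.}\label{Kahler}

For the rest of the paper, $(M,\omega)$ is a compact, connected K\"ahler manifold of complex dimension $n$, with universal cover $\wt M$ and fundamental group $\G$.

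The kernel of a fibration $M\to B$ is the image of the fundamental group of any smooth fibre \cite[Lemma~4.2]{CKO}. In particular, it is finitely generated.

We will need Delzant's computation \cite{Del10} of the Bieri--Neumann--Strebel invariant of $\G$. See \cite{Str} for the description of this invariant in terms of Cayley graphs.

\begin{thm}\label{BNS}
Let $\chi\colon\G\to\R$ be a nonzero homomorphism that does not vanish on the kernel of any hyperbolic fibration of $M$. Then $\{g\in\G\mid\chi(g)\leq 0\}$ spans a connected subgraph of the Cayley graph of $\G$, for every finite generating set.
\end{thm}

Let $\rho$ be an orthogonal representation of $\G$ on a real Hilbert space $V$, with complexification $V_\C$. We denote by $A^k(V)$ the space of smooth $V$-valued $k$-forms $\eta$ on $\wt M$ with $g^*\eta=\rho(g)\eta$ for all $g\in\G$. Their pointwise norms descend to $M$, and $L^p$ norms are taken there. The following is standard; see \cite{Mok,KS}.

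\begin{prop}\label{Hodge}
For every closed form $\beta\in A^1(V)$, there exist $w_j\in A^0(V)$ such that $\beta+dw_j$ converges in $L^2$ to a form $\theta=\alpha+\overline\alpha\in A^1(V)$, where $\alpha$ is a closed holomorphic $1$-form with values in $V_\C$.
\end{prop}

Indeed, one takes for $\theta$ the projection of $\beta$ to the orthogonal complement of $dA^0(V)$. It is weakly closed and coclosed, hence smooth and harmonic. By the K\"ahler identities, its $(1,0)$-part is also harmonic, hence closed, hence holomorphic.

\section{Walls and holomorphic forms.}\label{forms}

\subsection{The cup square of the Haagerup class.}

Let $\G\acts X$ be an action and fix $o\in X$. For $F\cu X$, let $\HH_F$ be the set of halfspaces that cut $F$. This has finite measure if $F$ is finite, so the $\G$-invariant set $\HH_0:=\HH_{\G o}$ is $\s$-finite.

Let $V$ be the closed linear span of $b(\G)$. It is a $\G$-invariant subspace of $L^2(\HH_0)$. It consists of \emph{odd} functions, i.e.\ functions with $f(\mf h^*)=-f(\mf h)$.

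Choose a smooth, compactly supported function $\psi$ on $\wt M$ whose translates $\psi_g=\psi\circ g^{-1}$ sum to $1$, and set
\[v=\sum_{g\in\G}\psi_g\,b(g),\qquad\beta=dv.\]
The sum is locally finite and $v(gx)=\rho(g)v(x)+b(g)$. Thus $\beta$ is a closed form in $A^1(V)$. Let $w_j$, $\theta$ and $\alpha$ be given by Proposition~\ref{Hodge}. For $f\in L^2(\HH_0)$, we write $\alpha_f=\langle\alpha,f\rangle$; this is an ordinary holomorphic $1$-form on $\wt M$. Note that $g^*\alpha_{\rho(g)f}=\alpha_f$.

\begin{lem}\label{nonzero}
If $\G\acts X$ is Roller nonelementary, then $\alpha\neq 0$.
\end{lem}
\begin{proof}
Suppose that $\alpha=0$. Then the maps $v_j=v+w_j$ satisfy $\|dv_j\|_2\to 0$. Let $u_j\in V$ be the mean of $v_j$ on a fixed ball $U\cu\wt M$. The mean of $v_j$ on $gU$ is $\rho(g)u_j+b(g)$. Applying the Poincar\'e inequality on a smooth, bounded, connected domain containing $U\cup gU$, we obtain $\rho(g)u_j+b(g)-u_j\to 0$ for each $g\in\G$. This contradicts Theorem~\ref{Haagerup}.
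\end{proof}

The next result is the main step. Its proof makes no use of the rank of $X$.

\begin{prop}\label{cup}
Let $A,A'\cu\HH_0$ be measurable sets such that no halfspace in $A$ is transverse to a halfspace in $A'$. Then $\alpha_f\wedge\alpha_{f'}=0$ for all $f\in L^2(A)$ and $f'\in L^2(A')$.
\end{prop}
\begin{proof}
We can assume that $n\geq 2$. We regard the wedge product of two $V$-valued forms as a form with values in $V\otimes V\cu L^2(\HH_0\times\HH_0)$. Consider the set
\[E=\{(\mf h,\mf k)\in\HH_0\times\HH_0\mid\mf h\cap\mf k\cap\G o=\emptyset\}.\]
It is $\G$-invariant, and it is measurable because $\G$ is countable.

We first show that $\one_E\cdot(\beta\wedge\beta)$ has an equivariant primitive. For $g,h\in\G$, let $e_{g,h}$ be the characteristic function of $E\cap(\s_{go}\times\s_{ho})$. If $(\mf h,\mf k)$ lies in this set, then $go\in\mf h$ and $ho\in\mf k$, so $go\notin\mf k$ and $ho\notin\mf h$. Hence
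\[E\cap(\s_{go}\times\s_{ho})\cu\HH(ho|go)\times\HH(go|ho),\]
and $e_{g,h}$ is square-integrable. An element $\gamma\in\G$ takes $e_{g,h}$ to $e_{\gamma g,\gamma h}$. The locally finite sum
\[\tau=\sum_{g,h\in\G}\psi_g\,d\psi_h\;e_{g,h}\]
therefore lies in $A^1(L^2(E))$. Since $\sum_gd\psi_g=0$, the terms $\one_{\s_o}$ in $b(g)$ do not contribute to $\beta$. As forms with values in functions on $\HH_0\times\HH_0$, we thus have
\[\beta\wedge\beta=\sum_{g,h\in\G}d\psi_g\wedge d\psi_h\;\one_{\s_{go}\times\s_{ho}}.\]
It follows that $\one_E\cdot(\beta\wedge\beta)=d\tau$.

Set $\beta_j=\beta+dw_j$. The identity
\[\beta_j\wedge\beta_j-\beta\wedge\beta=d\big(w_j\otimes\beta-\beta\otimes w_j+w_j\otimes dw_j\big)\]
shows that each form $\one_E\cdot(\beta_j\wedge\beta_j)$ lies in $dA^1(L^2(E))$. These forms converge in $L^1$ to $\one_E\cdot(\theta\wedge\theta)$. The $(2,0)$-part of the limit is the closed form $\kappa=\one_E\cdot(\alpha\wedge\alpha)$.

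For $\eta\in A^2(L^2(E))$, put
\[J(\eta)=\int_M\eta\wedge\overline\kappa\wedge\omega^{n-2},\]
where coefficients are contracted by the bilinear extension of the inner product. The functional $J$ is continuous in the $L^1$ norm, since $|\kappa|$ is bounded. It vanishes on $dA^1(L^2(E))$ by Stokes' theorem. Moreover, $J(\eta)$ only depends on the $(2,0)$-part of $\eta$. Hence
\[0=J\big(\one_E\cdot(\theta\wedge\theta)\big)=\int_M\kappa\wedge\overline\kappa\wedge\omega^{n-2}.\]
The right-hand side is a nonzero constant times $\|\kappa\|_2^2$, so $\kappa=0$.

Thus the values of $\alpha\wedge\alpha$ vanish almost everywhere on $E$. They are odd in each variable, so they also vanish almost everywhere on the three sets obtained from $E$ by taking complements in one or both variables. By hypothesis, these four sets cover $A\times A'$. Pairing with $f\otimes f'$ concludes the proof.
\end{proof}

\subsection{The form has rank one.}

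In this subsection, $X$ is irreducible and $\G\acts X$ is Roller minimal and Roller nonelementary.

\begin{lem}\label{apart}
For every finite set $F\cu X$, there exists $\gamma\in\G$ such that no halfspace in $\HH_F$ is transverse to a halfspace in $\HH_{\gamma F}$.
\end{lem}
\begin{proof}
Every halfspace of $X$ is the trace of a halfspace of $X'$ \cite[Lemma~6.5]{Bow13}, and halfspaces with transverse traces are transverse. Replacing $X$ with $X'$, we can therefore assume that there are no wall inversions.

Let $\mf a,\mf b,g$ be as in Proposition~\ref{skewer} and set $\mf k_j=g^j\mf b^*$ for $j\in\Z$. Since $g\mf b^*\subsetneq\mf a\cu\mf b^*$, this is a strictly decreasing chain. The sets $\HH(\mf k_j^*|\mf k_{j+1})$ all have the same positive measure, and a halfspace lies in at most two of them. So each set $\HH(x|y)$ contains only finitely many of them. It follows that $\bigcap_j\mf k_j=\emptyset$ and $\bigcup_j\mf k_j=X$.

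Choose $j$ with $F\cu\mf k_{-j}\setminus\mf k_j$ and set $\gamma=g^{2j+2}$. Then
\[F\cu g^j\mf b,\qquad\gamma F\cu\mf k_{j+2}\cu g^{j+1}\mf a.\]
A halfspace $\mf h\in\HH_F$ cuts $g^j\mf b$, so it does not cut $g^j\mf a$. A halfspace $\mf h'\in\HH_{\gamma F}$ cuts $g^{j+1}\mf a$, so it does not cut $g^{j+1}\mf b$, which contains $g^j\mf a^*$. Hence one side of $\mf h$ is contained in $g^j\mf a^*$ and one side of $\mf h'$ is contained in $g^j\mf a$. These two sides are disjoint.
\end{proof}

\begin{cor}\label{rank one}
We have $\alpha_f\wedge\alpha_{f'}=0$ for all $f,f'\in L^2(\HH_0)$.
\end{cor}
\begin{proof}
The subspaces $L^2(\HH_F)$, with $F\cu\G o$ finite, form a directed family with dense union in $L^2(\HH_0)$. So we can assume that $f,f'\in L^2(\HH_F)$. By Lemma~\ref{nonzero}, we can enlarge $F$ so that $\alpha_{f_0}\neq 0$ for some $f_0\in L^2(\HH_F)$.

Let $\gamma$ be given by Lemma~\ref{apart} and set $\eta=\alpha_{\rho(\gamma)f_0}$. This holomorphic form is nonzero, and Proposition~\ref{cup} gives $\alpha_f\wedge\eta=\alpha_{f'}\wedge\eta=0$. Hence $\alpha_f\wedge\alpha_{f'}$ vanishes on the dense open set where $\eta\neq 0$.
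\end{proof}

\section{Constructing the fibration.}

Throughout this section, we assume the hypotheses of Theorem~\ref{A} and keep the notation of Section~\ref{forms}.

\subsection{A Riemann surface.}

Let $\Phi\colon\wt M\to V_\C$ be a primitive of $\alpha$. It is holomorphic and nonconstant. It is equivariant for an action of $\G$ on $V_\C$ by affine isometries with linear part $\rho$. We normalise its image.

\begin{lem}\label{surface}
There exist a connected Riemann surface $S$, a holomorphic action $\G\acts S$ and equivariant holomorphic maps $p\colon\wt M\to S$ and $\iota\colon S\to V_\C$, such that $p$ is surjective and $\Phi=\iota\circ p$.
\end{lem}
\begin{proof}
We use the factorisation theorem of Mattei and Moussu \cite{MM}. Let $t$ be a nonzero holomorphic germ that vanishes at a point and is not a proper power. Then every holomorphic germ $h$ at that point with $dh\wedge dt=0$ is a holomorphic function of $t$.

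\smallskip
\emph{Step 1. Near each $x\in\wt M$ we can write $\Phi=c\circ t$, where $t$ is a nonconstant holomorphic function and $c$ is an injective holomorphic map from a disc to $V_\C$.}

Choose a nonconstant component $h_0=\langle\Phi,f_0\rangle$, and write the germ of $h_0-h_0(x)$ as a power of a germ $t$ that is not a proper power. By Corollary~\ref{rank one}, the germ at $x$ of every component of $\Phi$ is a function of $t$. Pick a small holomorphic disc through $x$, with a coordinate $w$ in which $t=w^k$ for some $k\geq 1$. On this disc, the Taylor series of $\Phi$ only involves powers of $w^k$, so $\Phi=c(w^k)$ for a holomorphic map $c$. Each component of $\Phi-c\circ t$ has zero germ at $x$. Hence $\Phi=c\circ t$ on a connected neighbourhood of $x$.

Now change coordinate in the domain of $c$, so that one component of $c-c(0)$ is a power of the coordinate $u$. Let $q$ be the greatest common divisor of the exponents in the Taylor series of $c-c(0)$. Replacing $t$ with $t^q$, we can assume that $q=1$. If $c(u)=c(u')$, then $u'=\zeta u$ for one of finitely many roots of unity $\zeta$. For $\zeta\neq 1$, the map $c(\zeta u)-c(u)$ is not identically zero, so its zeros are isolated. Thus $c$ is injective near $0$.

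\smallskip
\emph{Step 2. Let $c_1,c_2$ be injective holomorphic maps from discs to $V_\C$, and let $(u_1,u_2)$ be a non-isolated point of $Z=\{(u,u')\mid c_1(u)=c_2(u')\}$. Then the germs of $c_1$ at $u_1$ and of $c_2$ at $u_2$ differ by a biholomorphic reparametrisation.}

The set $Z$ is analytic, so it contains the image of an injective holomorphic germ $s\mapsto(\lambda(s),\mu(s))$ through $(u_1,u_2)$. Both coordinate projections are injective on $Z$. Hence $\lambda$ and $\mu$ are injective, and $\mu\circ\lambda^{-1}$ is the required reparametrisation.

\smallskip
\emph{Step 3. Construction of $S$.}

Let $\mathcal S$ be the set of germs of injective holomorphic maps from discs to $V_\C$, up to reparametrisation. Each such map defines a chart of $\mathcal S$, sending a point of the disc to the germ at that point. The transition maps are holomorphic, and Step~2 shows that $\mathcal S$ is Hausdorff. Evaluation defines a holomorphic map $\iota\colon\mathcal S\to V_\C$, and $\G$ acts on $\mathcal S$ by post-composition.

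In the notation of Step~1, let $p(x)$ be the germ of $c$ at $t(x)$. This is independent of all choices, by Step~2. The map $p$ is holomorphic, open and equivariant. We set $S=p(\wt M)$.
\end{proof}

\subsection{Discreteness.}

The conformal metric $|d\iota|^2$ on $S$ is $\G$-invariant and only vanishes on a discrete set. Its path metric therefore induces the topology of $S$. Since $S$ is connected and locally compact, the isometry group of this path metric is locally compact and acts properly; see \cite[Theorem~I.4.7]{KN} and its proof.

Let $\Lambda$ be the image of $\G$ in this group, and let $L$ be its closure. Locally uniform limits of holomorphic maps are holomorphic, so $L$ is a closed subgroup of the Lie group ${\rm Aut}(S)$. Let $L^0$ be its identity component and let $\G^0\lhd\G$ be the preimage of $L^0$.

\begin{lem}\label{fixes}
The group $\G^0$ fixes a point of $X$.
\end{lem}
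\begin{proof}
Choose a tangent vector $y$ of $S$ such that $f={\rm Re}\,d\iota(y)\in V$ is nonzero. Let $z\in X$ be the point associated to $f$ by Proposition~\ref{open}. Suppose that the images of $g_i\in\G$ converge to the identity in $L$. Their derivatives converge as well, so for each $g\in\G$ we have
\[\rho(g_ig)f={\rm Re}\,d\iota(g_ig\cdot y)\longrightarrow{\rm Re}\,d\iota(g\cdot y)=\rho(g)f.\]
Thus $g_iz=z$ for large $i$. Since $L$ is first countable, there is an open identity neighbourhood $U\cu L^0$ whose preimage in $\G$ fixes $z$.

The subgroup $\Lambda'$ generated by $\Lambda\cap U$ is dense in $L^0$, because its closure contains $U$. So every $\lambda\in\Lambda\cap L^0$ can be written as $\lambda'u$ with $\lambda'\in\Lambda'$ and $u\in U$. Then $u\in\Lambda\cap U$, and $\lambda\in\Lambda'$. It follows that $\G^0$ fixes $z$.
\end{proof}

\begin{lem}\label{discrete}
The group $L^0$ is trivial.
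\end{lem}
\begin{proof}
By Lemma~\ref{fixes} and Proposition~\ref{Tits}, the group $\G/\G^0$ contains a non-abelian free group. Hence so does $L/L^0$.

Suppose that $L^0\neq\{1\}$. A Riemann surface with non-discrete automorphism group is a sphere, a plane, a disc, a punctured plane, a punctured disc, an annulus or a torus \cite[V.4]{FK}. In the last four cases ${\rm Aut}(S)$ is virtually solvable, which is impossible. So $L$ is a closed subgroup of $PSL_2\C$.

If $L^0$ is solvable, it fixes exactly one or two points of the Riemann sphere, and its normaliser is virtually solvable. Otherwise $L^0$ is conjugate to $PSU(2)$, $PSL_2\R$ or $PSL_2\C$, and it has finite index in its normaliser. In both cases $L/L^0$ is virtually solvable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{discrete}, the group $\Lambda=L$ acts properly discontinuously on $S$. The quotient $S/\Lambda$ is a Riemann surface, and $p$ descends to a surjective holomorphic map $M\to S/\Lambda$. Its Stein factorisation gives a fibration $M\to B$. Let $N$ be its kernel.

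Consider a connected component of the preimage in $\wt M$ of a smooth fibre. It is preserved by $N$. The map $p$ sends it into a $\Lambda$-orbit, hence to a single point, and this point is fixed by $N$. Such points are dense in $S$, so $N$ acts trivially on $S$. Thus $N\leq\G^0$, and $N$ fixes a point of $X$ by Lemma~\ref{fixes}.

Finally, $\pi_1^{\rm orb}B=\G/N$ contains a non-abelian free group, by Proposition~\ref{Tits}. So the fibration is hyperbolic.
\end{proof}

\section{General actions.}

\begin{defn}
A subgroup $K\leq\G$ is a \emph{standard kernel} if it is the kernel of a homomorphism $\G_0\to P_1\times\dots\times P_k\times\Z^m$ that surjects onto each factor, where $\G_0\leq\G$ has finite index and the $P_i$ are surface groups.
\end{defn}

Finite index subgroups of surface groups are surface groups. It follows that a finite intersection of standard kernels is a standard kernel. The kernel of a homomorphism $\G\to\R$ is standard. So is the kernel of a hyperbolic fibration, because cocompact Fuchsian groups are virtually surface groups. Finally, a finite index subgroup of $\G$ is K\"ahler, and its standard kernels are standard kernels of $\G$.

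To prove Theorem~\ref{B}, we need to find a standard kernel with bounded orbits.

\subsection{Roller elementary actions.}

\begin{prop}\label{elementary}
If $\G\acts X$ is Roller elementary, some standard kernel has bounded orbits in $X$.
\end{prop}
\begin{proof}
Replacing $M$ with a finite cover, we can assume that $\G$ fixes a point $\xi\in\overline X$. If $\xi\in X$ there is nothing to prove. Otherwise, passing to a further cover, we can assume that $\G=\G_1$ in Proposition~\ref{UBS}.

Call an index $i$ \emph{fibred} if $\chi_i$ vanishes on the kernel of some hyperbolic fibration, and let $K_i$ be one such kernel. For the other indices, set $K_i=\ker\chi_i$. Choose a finite symmetric generating set $T$ of $\G$ that contains a generating set of $K_i$ for every fibred index $i$. Let $x$ and $\Om_1,\dots,\Om_l$ be associated to $T$ by Proposition~\ref{UBS}. Since $\s_\xi$ is a $\G$-invariant ultrafilter, part~1 of that proposition gives
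\[d(x,gx)=\nu\big((\s_\xi\setminus\s_x)\triangle(\s_\xi\setminus\s_{gx})\big)\leq\sum_{i=1}^l\nu(\Om_i\triangle g\Om_i).\]
We will show that the $i$-th summand is bounded on $K_i$. The standard kernel $K_1\cap\dots\cap K_l$ then has bounded orbits.

Fix $i$ and drop it from the notation. If $i$ is fibred or $\chi=0$, then $K$ is generated by elements $s\in T$ with $\chi(s)=0$. These preserve $\Om$ by part~3, so the summand vanishes on $K$. We can therefore assume that Theorem~\ref{BNS} applies to $\chi$.

We claim that there is $c\geq 0$ such that, for all $s\in T$ and all $\mf h\in\Om$ with $a(\mf h)>c$,
\[\tag{$\ast$}s^{-1}\mf h\in\Om\qquad\text{and}\qquad a(s^{-1}\mf h)=a(\mf h)-\chi(s).\]
Observe that $a(\mf h)\leq\nu(\HH(o|\mf h))=d(o,\mf h)$, so it is enough to prove $(\ast)$ when $d(o,\mf h)$ is large. By part~2, such a halfspace $\mf h$ lies in $\Om\cap s\Om$. By part~3, one of the sets $\Om$ and $s\Om$ contains the other. Part~4 holds for $s\Om$ as well as for $\Om$. Applying it to the larger of the two, we see that $\mf h$ is contained in every halfspace of $\Om\triangle s\Om$. Since $a(s^{-1}\mf h)=\nu(\{\mf k\in s\Om\mid\mf h\cu\mf k\})$, we obtain
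\[a(\mf h)-a(s^{-1}\mf h)=\nu(\Om\setminus s\Om)-\nu(s\Om\setminus\Om)=\chi(s).\]
This proves the claim, as $T$ is finite.

Now let $g\in K=\ker\chi$. By Theorem~\ref{BNS}, we can write $g=s_1\cdots s_q$ with $s_j\in T$, so that every prefix $g_j=s_1\cdots s_j$ satisfies $\chi(g_j)\leq 0$. Let $\mf h\in\Om$ satisfy $a(\mf h)>c$. By induction on $j$, property $(\ast)$ gives $g_j^{-1}\mf h\in\Om$ and
\[a(g_j^{-1}\mf h)=a(\mf h)-\chi(g_j)>c.\]
In particular $\mf h\in g\Om$. Part~5 now shows that $\nu(\Om\setminus g\Om)\leq rc$. Since $\chi(g)=0$, we conclude that $\nu(\Om\triangle g\Om)\leq 2rc$.
\end{proof}

\subsection{Induction on the rank.}

We next show that the second summand in Proposition~\ref{core} comes from a Roller elementary action.

\begin{lem}\label{quotient}
In the situation of Proposition~\ref{core}, there exist a complete median space $Y$ of rank at most $r$, a Roller elementary action $\G\acts Y$ and an equivariant map $q\colon X\to Y$ such that
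\[d(qx,qy)=\nu\big(\s_C\cap(\s_x\triangle\s_y)\big).\]
\end{lem}
\begin{proof}
Consider the measurable sets $A\cu\s_C$ that differ from $\s_C\cap\s_o$ by a set of finite measure, modulo null sets. With the metric $\nu(A\triangle A')$, they form a complete median space with an action of $\G$. The median of three sets consists of the halfspaces that lie in at least two of them. The map $q(x)=\s_C\cap\s_x$ is equivariant and preserves medians. Let $Y$ be the closure of $q(X)$.

Suppose that $Y$ contains a cube $\{A_\epsilon\mid\epsilon\in\{0,1\}^k\}$ as a median subalgebra. For almost every $\mf h\in\s_C$, the map $\epsilon\mapsto\one_{A_\epsilon}(\mf h)$ preserves medians. So it is constant, or it equals $\epsilon_j$ or $1-\epsilon_j$ for some $j$. As the $A_\epsilon$ are distinct, each index $j$ occurs on a set of positive measure. This persists if each $A_\epsilon$ is replaced with a sufficiently close point $q(x_\epsilon)$. Choosing one halfspace for each $j$, we obtain $k$ pairwise transverse halfspaces of $X$. Hence $Y$ has rank at most $r$.

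Pick $\zeta\in C$. For $x,y\in X$, the point $m(x,y,\zeta)$ lies in $X$, and its image under $q$ is $q(x)\cup q(y)$, because $\s_C\cu\s_\zeta$. It follows that $Y$ is closed under finite unions. In particular, it is directed by inclusion.

Let $\s$ be the set of halfspaces of $Y$ that contain $\{A'\in Y\mid A'\supseteq A\}$ for some $A\in Y$. Any two of them intersect, since $Y$ is directed. If neither $\mf j$ nor $\mf j^*$ belonged to $\s$, we could find $A_1\cu A_2\cu A_3$ with $A_1,A_3\in\mf j$ and $A_2\in\mf j^*$. This is impossible, as $A_2\in I(A_1,A_3)$. Thus $\s$ is a $\G$-invariant ultrafilter, and $\G$ fixes a point of $\overline Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We show by induction on $r$ that some standard kernel has bounded orbits. The case $r=0$ is trivial. By Proposition~\ref{elementary}, we can assume that the action is Roller nonelementary. Proposition~\ref{core} and Lemma~\ref{quotient} then give an equivariant isometric embedding
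\[(\pi_C,q)\colon X\longrightarrow C\times Y.\]
Since standard kernels are closed under finite intersections, it suffices to treat $C$ and $Y$ separately.

Proposition~\ref{elementary} applies to $Y$, and also to $C$ if $\G\acts C$ is Roller elementary. If $C$ is reducible, a finite index subgroup of $\G$ acts on each of its factors. These have rank less than $r$, so the inductive hypothesis applies. In the remaining case, $\G\acts C$ satisfies the hypotheses of Theorem~\ref{A}, and the kernel of a hyperbolic fibration fixes a point of $C$.

We have found $\phi\colon\G_0\to P_1\times\dots\times P_k\times\Z^m$ whose kernel has bounded orbits, and therefore a finite orbit. If $X$ is connected, the fixed set of $\ker\phi$ is nonempty. It is the required median subalgebra.
\end{proof}

\subsection{Applications.}

\begin{proof}[Proof of Corollary~\ref{C}]
If $\G$ does not virtually map onto $\Z$, then $k=m=0$ in Theorem~\ref{B}, and every action has bounded orbits. Conversely, if a subgroup of index $d$ maps onto $\Z$, the induced action of $\G$ on $\R^d$ preserves the $\ell^1$ metric and has unbounded orbits.
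\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
In a proper action, a subgroup with bounded orbits is finite. So Theorem~\ref{B} shows that (1) implies (2). Products of surface groups and copies of $\Z$ act properly on finite dimensional {\rm CAT}(0) cube complexes. Inducing from a finite index subgroup yields a proper action on a finite power of the complex, so (2) implies (3). Finally, (3) implies (1), using the $\ell^1$ metric.

For the last assertion, we use finiteness properties as in \cite{DP}. The group $\G$ is quasi-isometric to a {\rm CAT}(0) space \cite{Bow16}. So is $\phi(\G_0)$, because $K=\ker\phi$ is finite. Thus $\phi(\G_0)$ is combable, and hence of type $FP_\infty$ \cite{Alo}. It is a subgroup of a direct product of fundamental groups of compact surfaces, the annulus being allowed. By \cite[Theorem~A]{BHMS}, such a subgroup of type $FP_\infty$ is virtually a direct product of fundamental groups of compact surfaces.

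Shrinking $\G_0$, we can therefore assume that it is a central extension of a group $Q=Q_1\times\dots\times Q_s$ by a finite abelian group $K$, where each $Q_i$ is a surface group or a finitely generated free group. Choose finite index subgroups $Q_i'\leq Q_i$ such that the maps $H_j(Q_i')\to H_j(Q_i)$ are divisible by $|K|$ for $j=1,2$. By the K\"unneth formula, every class in $H^2(Q,K)={\rm Hom}(H_2(Q),K)$ vanishes on $Q_1'\times\dots\times Q_s'$. So this product is isomorphic to a finite index subgroup of $\G$.

A K\"ahler group has no non-abelian free direct factor \cite{JR}. Hence each nontrivial $Q_i'$ is a surface group or $\Z$. The number of cyclic factors is even, because the first Betti number of a K\"ahler group is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
Suppose that there are infinitely many pairwise non-conjugate homomorphisms $\G\to H$. The Bestvina--Paulin construction gives an action of $\G$ on an asymptotic cone of $H$ with no global fixed point. This cone has an invariant median metric that is complete, connected and of finite rank; see \cite{Bow13,Zei} and \cite[Section~4.2]{Fio19}. By Corollary~\ref{C}, the action has bounded orbits. It therefore fixes a point, a contradiction.
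\end{proof}

\begin{thebibliography}{BHMS02}

\bibitem[Alo92]{Alo} J.~M. Alonso, \emph{Combings of groups}, in Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992.

\bibitem[BHS19]{BHS} J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces II: combination theorems and the distance formula}, Pacific J. Math. 299 (2019).

\bibitem[Bow13]{Bow13} B.~H. Bowditch, \emph{Coarse median spaces and groups}, Pacific J. Math. 261 (2013).

\bibitem[Bow16]{Bow16} B.~H. Bowditch, \emph{Some properties of median metric spaces}, Groups Geom. Dyn. 10 (2016).

\bibitem[BGZ22]{BGZ} C.~Bregman, D.~Groves and K.~Zhu, \emph{Relatively geometric actions of K\"ahler groups on {\rm CAT}(0) cube complexes}, arXiv:2210.12850.

\bibitem[BHMS02]{BHMS} M.~R. Bridson, J.~Howie, C.~F. Miller~III and H.~Short, \emph{The subgroups of direct products of surface groups}, Geom. Dedicata 92 (2002).

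\bibitem[CS11]{CS} P.-E. Caprace and M.~Sageev, \emph{Rank rigidity for {\rm CAT}(0) cube complexes}, Geom. Funct. Anal. 21 (2011).

\bibitem[CKO03]{CKO} F.~Catanese, J.~Keum and K.~Oguiso, \emph{Some remarks on the universal cover of an open K3 surface}, Math. Ann. 325 (2003).

\bibitem[CD17]{CD} I.~Chatterji and C.~Dru\c tu, \emph{Median geometry for spaces with measured walls and for groups}, arXiv:1708.00254.

\bibitem[CDH10]{CDH} I.~Chatterji, C.~Dru\c tu and F.~Haglund, \emph{Kazhdan and Haagerup properties from the median viewpoint}, Adv. Math. 225 (2010).

\bibitem[CFI16]{CFI} I.~Chatterji, T.~Fern\'os and A.~Iozzi, \emph{The median class and superrigidity of actions on {\rm CAT}(0) cube complexes}, J. Topol. 9 (2016).

\bibitem[Del08]{Del08} T.~Delzant, \emph{Trees, valuations and the Green--Lazarsfeld set}, Geom. Funct. Anal. 18 (2008).

\bibitem[Del10]{Del10} T.~Delzant, \emph{L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann. 348 (2010).

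\bibitem[Del14]{Del14} T.~Delzant, \emph{A finiteness property on monodromies of holomorphic families}, arXiv:1402.4384.

\bibitem[DG05]{DG} T.~Delzant and M.~Gromov, \emph{Cuts in K\"ahler groups}, in Infinite groups: geometric, combinatorial and dynamical aspects, Progr. Math. 248, Birkh\"auser, 2005.

\bibitem[DP19]{DP} T.~Delzant and P.~Py, \emph{Cubulable K\"ahler groups}, Geom. Topol. 23 (2019); arXiv:1609.08474.

\bibitem[FK92]{FK} H.~M. Farkas and I.~Kra, \emph{Riemann surfaces}, second edition, Springer, 1992.

\bibitem[Fio18]{Fio18} E.~Fioravanti, \emph{The Tits alternative for finite rank median spaces}, Enseign. Math. 64 (2018); arXiv:1708.01215.

\bibitem[Fio19]{Fio19} E.~Fioravanti, \emph{Superrigidity of actions on finite rank median spaces}, Adv. Math. 352 (2019); arXiv:1711.07737.

\bibitem[Fio20]{Fio20} E.~Fioravanti, \emph{Roller boundaries for median spaces and algebras}, Algebr. Geom. Topol. 20 (2020).

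\bibitem[Gro89]{Gro} M.~Gromov, \emph{Sur le groupe fondamental d'une vari\'et\'e k\"ahl\'erienne}, C. R. Acad. Sci. Paris 308 (1989).

\bibitem[GS92]{GS} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).

\bibitem[JR87]{JR} F.~E.~A. Johnson and E.~G. Rees, \emph{On the fundamental group of a complex algebraic manifold}, Bull. London Math. Soc. 19 (1987).

\bibitem[KN63]{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry, I}, Interscience, 1963.

\bibitem[KS97]{KS} N.~Korevaar and R.~Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. 5 (1997).

\bibitem[MM80]{MM} J.-F. Mattei and R.~Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\bibitem[Mok95]{Mok} N.~Mok, \emph{Harmonic forms with values in locally constant Hilbert bundles}, J. Fourier Anal. Appl., special issue (1995).

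\bibitem[NR95]{NR} T.~Napier and M.~Ramachandran, \emph{Structure theorems for complete K\"ahler manifolds and applications to Lefschetz type theorems}, Geom. Funct. Anal. 5 (1995).

\bibitem[Py13]{Py} P.~Py, \emph{Coxeter groups and K\"ahler groups}, Math. Proc. Cambridge Philos. Soc. 155 (2013).

\bibitem[Str12]{Str} R.~Strebel, \emph{Notes on the Sigma invariants}, arXiv:1204.0214.

\bibitem[Sun03]{Sun} X.~Sun, \emph{Regularity of harmonic maps to trees}, Amer. J. Math. 125 (2003).

\bibitem[Zei16]{Zei} R.~Zeidler, \emph{Coarse median structures and homomorphisms from Kazhdan groups}, Geom. Dedicata 180 (2016).

\end{thebibliography}

\end{document}
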